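# Requirements and Costs of Objective Collapse Models for Black Hole Information Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okon and Sudarsky proposed that information inside a black hole is destroyed by spontaneous collapses whose rate grows with the Weyl scalar $W^2$, and asked whether this can work quantitatively. We answer the question for a scalar field in the four-dimensional Schwarzschild interior, with the smeared field as collapse operator and the free dynamics treated exactly. We find necessary and sufficient conditions on the rate $\lambda$ and the smearing length $a$ for all information to be erased. For $\lambda\propto(W^2)^\gamma$ and $a\propto(W^2)^{-\delta}$ they read $\gamma\ge1/2$ and $\delta\ge1/6$, so no power-law rate works with a fixed smearing length. When the conditions hold, almost every realization leaves the Hawking radiation in a coherent state, and the entropy generated in the radiation is exactly Hawking's. Finally, for any fixed band of modes, we determine up to constant factors the least information that survives at finite curvature for a given production of energy.

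## 1 Introduction

A theory that blames the loss of information in black holes on a breakdown of unitarity must show that the breakdown is large enough. The time available inside the hole is finite, and the ordinary dynamics keeps acting during all of it.

Okon and Sudarsky [1] suggested that Continuous Spontaneous Localization (CSL) [2] can do the job if its rate $\lambda$ becomes a function of $W^2=W_{abcd}W^{abcd}$. They left open whether a suitable function exists, and whether it can reproduce the entropy of Hawking's radiation [3]. The idea has since been developed in two-dimensional models [4–6]. There, completeness of the collapse is either secured by choosing conserved collapse operators or assumed. Here we solve a four-dimensional model without either simplification, and use it to settle three issues:

- The conditions under which information is lost
- The state and entropy of the Hawking radiation
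- The energy that the loss of information costs

First, we give an exact criterion for arbitrary rates and smearing lengths. It shows that the simplest version of the proposal, a power-law rate with a constant smearing length, fails for every nonzero angular momentum. Two-dimensional models cannot see this failure. The proposal succeeds if the smearing length also shrinks with curvature.

Next, we find the radiation left by an individual realization of the collapse process. It is a coherent state with random amplitudes, whose distribution does not depend on the parameters of the model. The entropy match requested in [1] then holds for the radiation with no tuning.

Finally, since a classical geometry cannot be trusted up to the singularity, we stop at finite curvature. We prove a lower bound on the surviving information in terms of the energy produced, and give a collapse law that attains it.

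Section 2 defines the model. Sections 3, 4 and 5 take up the three issues in turn, and section 6 collects the conclusions and their limitations.

## 2 Objective collapse inside a black hole

We set $\hbar=c=1$ and measure the mass $M$ in units of length, so that $G$ is the Planck area. The interior metric is
$$ds^2=-\frac{dr^2}{f}+f\,dt^2+r^2d\Omega^2,\qquad f=\frac{2M}{r}-1,\qquad W^2=\frac{48M^2}{r^6}.$$
We write $|W|=\sqrt{W^2}$. The surfaces $\Sigma_r$ of constant curvature are spacelike, with volume element $v\,dt\,d\Omega$, where $v=r^2\sqrt f$. To discretize the modes we give $t$ a period $T$, which plays the role of the duration of the emission.

Let $\phi$ be a massless, minimally coupled field. The collapse operator is its Gaussian smearing $A=e^{a^2\nabla^2/2}\phi$, with $\nabla^2$ the Laplacian of $\Sigma_r$. Operators linear in the field have been used before in cosmological applications of CSL [7]. In the interaction picture, with $\tau$ the proper time,
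$$d\psi=\int_{\Sigma_r}d^3y\,\Big[\sqrt\lambda\,A(y)\,dB(y)-\tfrac12\lambda A(y)^2d\tau\Big]\psi,\qquad dB(y)\,dB(y')=\delta(y,y')\,d\tau .\tag{1}$$
The physical probability of a noise history is its Wiener probability times $\|\psi\|^2$.

As in [4], we neglect collapses at low curvature, and we take $\lambda=0$ for $r>M$. On $0<r\le M$, the rate $\lambda\ge0$ is any piecewise continuous function of $W^2$, and $a>0$ is any bounded continuous function of $W^2$.

Expand $\phi=\sum_nq_nZ_n$. The $Z_n$ are products of real spherical harmonics with $\cos kt$ or $\sin kt$, orthonormal for $dt\,d\Omega$. They are eigenfunctions of $-\nabla^2$ with eigenvalues
$$K_n^2=\frac{k^2}{f}+\frac{\ell(\ell+1)}{r^2}.$$
We use the time $x=\ln f$, which runs from $0$ at $r=M$ to $\infty$ at the singularity and satisfies $dx/d\tau=2M/v$. The momentum is then $p_n=2Mq_n'$, and the free equation is
$$q_n''+U_nq_n=0,\qquad U_n=\frac{v^2K_n^2}{4M^2}=\frac{k^2r^4+\ell(\ell+1)\,r(2M-r)}{4M^2}.\tag{2}$$

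Define the canonical pair $R_n=(\sqrt M\,q_n,\;p_n/\sqrt M)^\top$ at $x=0$. Then $q_n(x)=M^{-1/2}u_n(x)^\top R_n$, where $u_n$ solves (2) with $u_n(0)=(1,0)^\top$ and $u_n'(0)=(0,\tfrac12)^\top$. The Wronskian of its components is $1/2$.

Since $U_n$ is nonincreasing in $x$, so is $|u_n'|^2+U_n|u_n|^2$. Hence
$$|u_n'|\le\sqrt{\tfrac14+U_n(0)},\qquad |u_n|\le1+x\sqrt{\tfrac14+U_n(0)}.\tag{3}$$
Since $U_n=O(e^{-x})$, equation (2) has a basis of solutions such that [8]
$$y_1\to1,\qquad y_2/x\to1,\qquad y_2'\to1\qquad(x\to\infty).\tag{4}$$

In these variables (1) becomes
$$d\psi=\sum_n\big(L_n\,dB_n-\tfrac12L_n^2\,dx\big)\psi,\qquad L_n=h_n^\top R_n,\qquad h_n=\Big(\frac{\lambda v^2e^{-a^2K_n^2}}{2M^2}\Big)^{1/2}u_n,\tag{5}$$
with independent Brownian motions $B_n$. The operators $L_n$ at different times do not commute, which is how the free dynamics competes with the collapse. Everything below is controlled by the $2\times2$ matrices
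$$Q_n(x)=\int_0^xh_nh_n^\top\,dx=\frac1M\int_r^M\lambda\,e^{-a^2K_n^2}\,u_nu_n^\top\,r^2dr .\tag{6}$$
We call their smallest eigenvalues $\kappa_n(x)$.

The interior Hilbert space is the Fock space over a product $\bigotimes|0_n\rangle$ of centered Gaussian vectors, whose covariances $V_n^0$ grow at most polynomially in $k$ and $\ell$. For a single mode, (5) is well posed and conserves the mean squared norm [9,10]. Starting from $|0_n\rangle$, and averaging with the Wiener measure,
$$\big|1-\langle0_n|\,\mathbb E\psi_x\rangle\big|\le\tfrac12\int_0^x\big\|L_n^2|0_n\rangle\big\|\,dx=\tfrac{\sqrt3}2\operatorname{tr}(V_n^0Q_n).$$
At finite $x$ this is summable over $n$, by (3) and the Gaussian factor in (6). The infinite tensor product of the single-mode evolutions therefore converges, and no ultraviolet cutoff is needed.

We will use two standard consequences of (5); see [10]. Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, repeated in blocks when there are several modes.

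The first concerns the ensemble state $\bar\rho$, which obeys $\bar\rho'=-\frac12\sum_n[L_n,[L_n,\bar\rho]]$. Because $[L_n,e^{i\xi^\top R_n}]=-(h_n^\top J\xi)e^{i\xi^\top R_n}$, its characteristic function is multiplied by a Gaussian. Thus *each mode undergoes an independent random displacement in phase space, with mean zero and covariance $JQ_nJ^\top$*. This is the effect of a classical random source, so the model allows no superluminal signaling.

The second concerns individual realizations. Take a Gaussian state of finitely many interior modes and some exterior oscillators. It stays Gaussian, and its means are Gaussian martingales. Let $V$, $V_E$ and $C$ be the interior, exterior and cross covariances, and put $H=\bigoplus_nh_nh_n^\top$. They evolve deterministically:
$$V'=JHJ^\top-4VHV,\qquad C'=-4VHC,\qquad V_E'=-4C^\top HC .\tag{7}$$

## 3 The loss of information

### 3.1 The question

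Modak, Ortíz, Peña and Sudarsky [4] implemented the proposal of [1] in the two-dimensional CGHS model. Their collapse operators are interior particle numbers, which commute and are constant in the interaction picture. The infalling pulse is untouched, and its removal is assigned to quantum gravity.

Bedingham, Modak and Sudarsky [5] used local field operators in a relativistic model. They noted that free dispersion competes with the collapse, and assumed as an idealization that an unbounded rate wins. Perez and Sudarsky [11] make the same assumption. Curvature-dependent Lindblad operators were considered earlier by Oppenheim and Reznik [12], who raised the question of how fast information is destroyed.

Two different properties are at stake. Let $E$ be any system outside the collapse region, such as the radiation or a record of what was thrown in.

The model **erases information** if there are interior states $\theta_x$ such that, for every $E$ and every initial state $\rho$ of the interior and $E$,
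$$\|\bar\rho(x)-\theta_x\otimes\rho_E\|_1\to0\qquad(x\to\infty).$$
In the limit, measurements on the interior then reveal nothing about its initial state or about $E$.

The model **completes the collapse** if, for every $E$ and every pure initial state, the reduced state of $E$ in an individual realization converges almost surely to a pure state. The mixed state of $E$ is then a proper mixture, rather than the result of tracing over the interior.

### 3.2 An exact criterion

Define
$$F_\ell=\int_0^M\lambda\,e^{-\ell(\ell+1)a^2/r^2}\,r^2\,dr,\qquad P_\ell=\int_0^M\lambda\,e^{-\ell(\ell+1)a^2/r^2}\,r^2\ln^2(M/r)\,dr .$$

**Theorem 1.**

*(a) The model erases information if and only if $F_\ell=\infty$ for every $\ell$.*

*(b) It completes the collapse if and only if $P_\ell=\infty$ for every $\ell$.*

We need two estimates. The first uses the known fact that one unit of Gaussian noise can be simulated by measuring and preparing coherent states [13]. We write $D$ for relative entropy.

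**Lemma 1.** *Consider finitely many interior modes, all with $\kappa_n>1$. There is a state $\theta$ of these modes such that, for every initial state $\rho$ of these modes and $E$,*
$$D\big(\bar\rho(x)\,\|\,\theta\otimes\rho_E\big)\le\sum_n\frac{\langle R_n^\top R_n\rangle_\rho+1}{2(\kappa_n-1)}.$$

*Proof.* Split each random displacement into one of covariance $\mathbb 1$ and one of covariance $\Xi_n=JQ_nJ^\top-\mathbb 1$. The first is equivalent to a coherent-state measurement with outcome $z_n\in\mathbb R^2$, followed by preparation of the coherent state centered at $z_n$. The outcomes satisfy $\mathbb E|z_n|^2=\langle R_n^\top R_n\rangle_\rho+1$.

The full evolution thus prepares coherent states whose centers are normally distributed, with means $z_n$ and covariances $\Xi_n$. Replacing these means by zero gives a state $\theta\otimes\rho_E$, with $\theta$ independent of $\rho$. Given the outcomes, the two normal laws have relative entropy $\frac12\sum_nz_n^\top\Xi_n^{-1}z_n$. Now average over outcomes and use monotonicity of relative entropy. ∎

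The second estimate concerns purity. Purification of a monitored oscillator was studied for constant coupling in [14], and for a time-dependent quadrature in [15], where the differential equation for the purity also appears. We need a bound in terms of $Q$ alone.

**Lemma 2.**

*(a) For one interior mode with $V(0)=\nu\mathbb 1$ and $\nu>\frac12$,*
$$4\det V-1\le\frac{4\nu^2-1}{1+4\nu\operatorname{tr}Q+16\nu^2\det Q}.\tag{8}$$

*(b) Suppose that in (7) all the $Q_n$ stay bounded and $C(0)\neq0$. Then the purity of the exterior oscillators tends to a deterministic limit smaller than $1$.*

*Proof.* (a) Put $\Delta=4\det V-1$. Using $V^{-1}=JVJ^\top/\det V$ in (7), we find
$$\Delta'=-4\operatorname{tr}(HV)\,\Delta .$$
Also $(V^{-1})'=4H-V^{-1}JHJ^\top V^{-1}\le4H$, so $V\ge(\nu^{-1}\mathbb 1+4Q)^{-1}$. Since $Q'=H$,
$$4\operatorname{tr}(HV)\ge\frac{d}{dx}\ln\det(\mathbb 1+4\nu Q).$$
Integration gives (8).

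(b) By (7), $V\le V(0)+J(\bigoplus_nQ_n)J^\top$, so $V$ is bounded and $\int_0^\infty\|VH\|\,dx<\infty$. The fundamental matrix of the linear equation for $C$ therefore has an invertible limit, and $C(\infty)\ne0$. The matrices $V$ and $V_E$ also converge. The limiting Gaussian state is not a product, so its exterior marginal is mixed. ∎

*Proof of Theorem 1.* For fixed $k$, the factor $e^{-a^2k^2/f}$ in (6) lies between $1$ and a positive constant. By (4), every nonzero solution $e^\top u_n$ is eventually bounded away from zero, one such solution is bounded, and $|u_n|$ grows like $x\sim\ln(M/r)$. Consequently,
$$\kappa_n\to\infty\iff F_\ell=\infty,\qquad\operatorname{tr}Q_n\to\infty\iff P_\ell=\infty .\tag{9}$$
In the first equivalence we used that $e^\top Q_ne$ is monotone in $x$, so that its divergence for each $e$ is uniform on the unit circle.

(a) Suppose all $F_\ell$ diverge, and let $\theta_x$ be the ensemble state evolved from the Fock vacuum. First take a state $\rho$ with a bounded number of quanta in finitely many interior modes. Apply Lemma 1 on those modes, both to $\rho$ and to the product of the vacuum with $\rho_E$. The remaining modes evolve identically in the two cases. Pinsker's inequality and (9) then give $\|\bar\rho(x)-\theta_x\otimes\rho_E\|_1\to0$. Such states are dense and the evolution contracts the trace norm, so the limit holds for all $\rho$.

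Conversely, suppose $F_\ell<\infty$. For a mode with this $\ell$, choose $e$ with $e^\top u_n=y_1$. The quadrature $(Je)^\top R_n$ receives noise of variance $e^\top Q_ne$, which stays bounded. Coherent states with well separated values of this quadrature remain distinguishable at all times.

(b) Suppose all $P_\ell$ diverge. Let $d(\psi)$ be the distance from a vector $\psi$ to the set of unnormalized product vectors of the interior and $E$. Set
$$\eta_x(\psi)=\big(\mathbb E_{\rm Wiener}\,d(\psi_x)^2\big)^{1/2}.$$
For a unit vector, $\eta_x^2$ is the physical average of $1-p_{\max}$, where $p_{\max}$ is the largest eigenvalue of the reduced state of $E$. The map $\psi\mapsto\psi_x$ is linear, is isometric in mean square, and acts only on the interior. Hence
$$|\eta_x(\psi)-\eta_x(\tilde\psi)|\le\|\psi-\tilde\psi\|,\qquad\eta_x\big((\mathbb 1\otimes X)\psi\big)\le\|X\|\,\eta_x(\psi),\tag{10}$$
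for any bounded map $X$ between exterior Hilbert spaces.

Now choose finitely many interior modes. Put each in a two-mode squeezed state with an auxiliary oscillator, leave the other modes in the vacuum, and call the resulting vector $\Theta$. A one-mode Gaussian state has largest eigenvalue $2/(1+\sqrt{1+\Delta})$. Lemma 2(a) applies after a fixed symplectic change of variables, which preserves the divergence of $\operatorname{tr}Q_n$. It gives $\Delta\to0$ in each chosen mode, so $\eta_x(\Theta)\to0$.

Every vector with a bounded number of interior quanta, all in the chosen modes, equals $(\mathbb 1\otimes X)\Theta$ for some $X$ of finite rank. As the choice of modes varies, these vectors are dense. By (10), $\eta_x(\psi)\to0$ for every $\psi$.

The matrix elements of the reduced state of $E$ are bounded martingales under the physical probability, so they converge almost surely. The limit is positive, has trace at most $1$, and has mean $\rho_E$. Its trace is therefore $1$ almost surely, which makes the convergence hold in trace norm. Since $\eta_x\to0$, the limit is pure.

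Conversely, if $P_\ell<\infty$, apply Lemma 2(b) to a two-mode squeezed state of a mode with that $\ell$. ∎

The trace condition in (9) has the same form as the limit-point criterion for canonical systems [16], although we did not use that theory.

**Corollary.** *Let $\lambda\propto(W^2)^\gamma$ and $a\propto(W^2)^{-\delta}$ at large curvature, with $\delta\ge0$. Each of the two properties holds if and only if*
$$\gamma\ge\tfrac12\quad\text{and}\quad\delta\ge\tfrac16 .$$
*For constant $a$, both properties fail whenever $\lambda=O\big(\exp[b\,(W^2)^{1/3}]\big)$ for some $b$.*

*Proof.* We have $a/r\propto r^{6\delta-1}$. If $\delta<1/6$, the exponential in $F_\ell$ and $P_\ell$ makes them finite for all $\ell\ge1$. If $\delta\ge1/6$, the exponential is bounded below for each $\ell$. Both integrals then diverge exactly when $\int_0r^{2-6\gamma}dr$ does. For the last claim, $(W^2)^{1/3}\propto r^{-2}$, so both integrals are finite for large $\ell$. ∎

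The failure at constant $a$ has a simple cause. The spheres shrink below the smearing length, and the collapse operator stops registering angular structure. An unbounded rate is therefore not enough, and the idealization made in [5,11] cannot be taken for granted in four dimensions. Changing $\lambda$ alone does work, but only with a law as extreme as $\lambda\propto e^{|W|/W_0}$.

In contrast, the law that contains no dimensionful constant,
$$\lambda=g\,|W|,\qquad a=|W|^{-1/2},\tag{11}$$
has $\gamma=1/2$ and $\delta=1/4$. It succeeds for every $g>0$.

The two properties are distinct. Take $a$ as in (11) and $\lambda\propto|W|/\ln^p(|W|/W_0)$ at large curvature. For $1<p\le3$ the collapse is completed, yet classical information about the initial state survives.

## 4 The Hawking radiation

### 4.1 The problem

Okon and Sudarsky asked that the entropy generated by collapse agree with the standard entropy of evaporation. To examine this we need the state of the radiation in each realization. In [4] it is a particle-number eigenstate, by the choice of collapse operators. For a smeared field it has to be computed.

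We start from the Unruh state [17], the standard description of a black hole long after its formation. For $k>0$, each *sector* $(k,\ell,m)$ consists of two interior oscillators, cosine and sine, and one outgoing mode $b$ at future null infinity. The modes with $k=0$ are left in the Fock vacuum. We use the following standard properties [3,17,18].

- The state is a product over sectors of pure, centered Gaussian states. For each $\ell$, their covariances are continuous functions of $Mk$ alone.
- It is invariant under translations of $t$. These rotate the cosine and sine oscillators into each other, and rotate the phase of $b$ by the same angle.
- The mode $b$ is thermal, with occupation $N=\Gamma_{k\ell}/(e^{8\pi Mk}-1)>0$, where $\Gamma_{k\ell}$ is the greybody factor.
- The sums $\sum N$ and $S_H=\sum s(N)$ are finite, where $s(N)=(N+1)\ln(N+1)-N\ln N$.

This state fits the framework of section 2. Projecting $b$ onto its vacuum leaves a rotation-invariant pure Gaussian state of the two interior oscillators. Such a state is a product of two equal factors, which we take as the $|0_n\rangle$. The overlap of each sector with this vacuum is $(1+N)^{-1/2}$. Since $\sum N<\infty$, the Unruh state lies in the product of the two Fock spaces.

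To check that the $V_n^0$ grow polynomially, note that the projection can only reduce the covariance. In the tortoise coordinate, the interior radial functions $rq$ obey an oscillator equation with squared frequency $k^2+f\,[\ell(\ell+1)/r^2+2M/r^3]$. This increases toward the future, so the oscillator energy divided by the squared frequency is bounded by its value at the horizon. The occupations there are at most $(e^{8\pi Mk}-1)^{-1}$, and $k\ge2\pi/T$. The polynomial bound follows.

### 4.2 The radiation in a single realization

Let $\rho_{\rm rad}(x)$ be the reduced state of the radiation in one realization. Its average is always Hawking's state. The part of its entropy that is due to the randomness of the collapses is
$$S_{\rm col}(x)=S\big(\mathbb E\rho_{\rm rad}(x)\big)-\mathbb E\,S\big(\rho_{\rm rad}(x)\big).$$
This vanishes at $x=0$, when all the entropy is entanglement with the interior.

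**Theorem 2.** *If $P_\ell=\infty$ for every $\ell$, then $\rho_{\rm rad}(x)$ converges almost surely, in trace norm, to a coherent state $\bigotimes|\beta_{k\ell m}\rangle$. The amplitudes are independent, with densities*
$$\frac1{\pi N}\,e^{-|\beta|^2/N},$$
*and $S_{\rm col}(x)$ increases to $S_H$.*

*If $P_\ell<\infty$ for some $\ell$, every outgoing mode with that $\ell$ retains a nonzero entanglement with the interior in the limit, and $\lim S_{\rm col}<S_H$.*

*Proof.* The sectors evolve independently. Within a sector, the cosine and sine oscillators have the same $h_n$, so (7) preserves the invariance of the covariance under translations of $t$. A $2\times2$ covariance invariant under rotations is a multiple of the identity. Hence
$$V_E=\big(\mu(x)+\tfrac12\big)\mathbb 1,$$
where $\mu$ is deterministic, nonincreasing, and initially equal to $N$.

The outgoing mode is thus a thermal state of occupation $\mu$, displaced by a Gaussian martingale $\beta(x)$. Its ensemble state does not change, so $\mathbb E\beta=\mathbb E\beta^2=0$ and $\mathbb E|\beta|^2=N-\mu$. In particular,
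$$S_{\rm col}=\sum\,[\,s(N)-s(\mu)\,].\tag{12}$$

To bound $\mu$, let $V$ be the $4\times4$ interior covariance. Choose $\nu>\frac12$ with $V(0)\le\nu\mathbb 1$, and let $\tilde V$ solve (7) with $\tilde V(0)=\nu\mathbb 1$. Then
$$(\tilde V-V)'=-2(\tilde V+V)H(\tilde V-V)-2(\tilde V-V)H(\tilde V+V).$$
The difference evolves by congruence, so $V\le\tilde V$ at all times.

The sector is pure, so its two marginals have equal purity. This gives $2\mu+1=4\sqrt{\det V}\le4\sqrt{\det\tilde V}$. The matrix $\tilde V$ consists of two equal one-mode blocks, and (8) yields
$$\mu\le\frac12\,\frac{4\nu^2-1}{1+4\nu\operatorname{tr}Q+16\nu^2\det Q}\le\frac1{8\det Q}.\tag{13}$$

If all $P_\ell$ diverge, (9) and the first inequality give $\mu\to0$. Each $\beta(x)$ converges almost surely to a variable with the stated law, and $\sum|\beta|^2<\infty$ almost surely because $\sum N<\infty$. The trace-norm limit supplied by Theorem 1(b) agrees with this coherent state on every finite set of modes, and so equals it. Monotone convergence in (12) gives $S_{\rm col}\to S_H$.

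If $P_\ell<\infty$, note that $C(0)\ne0$, since the sector is pure and $b$ is mixed. Lemma 2(b) gives $\mu(\infty)>0$, and (12) finishes the proof. ∎

A coherent-state measurement on one half of a squeezed pair is known to leave the other half in a coherent state [19]. Here no such measurement was built in. The outcome follows from collapses of the field amplitude together with the Killing symmetry, and its law is the same for all $\lambda$ and $a$ that complete the collapse.

The match of entropies concerns the radiation only. The ensemble entropy of the interior diverges along with $\operatorname{tr}Q_n$.

## 5 Information and energy

### 5.1 The problem

The limits above are taken at the singularity, while the scenario of [1] has quantum gravity take over at finite curvature. Moreover, destroying information can require large violations of energy conservation, as Banks, Susskind and Peskin argued [20], although Unruh and Wald showed that these need not affect laboratory physics [21]. Back-reaction in collapse models has been studied in two dimensions [6]. We want to know how much can be erased in four dimensions while the energy produced is still small.

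Let $\varrho(r)$ be the mean energy density added by the collapses, as seen by observers normal to $\Sigma_r$. It is the energy density of the random displacements of section 2, and needs no renormalization. If $\mathcal E_n$ is the mean of $p_n^2+v^2K_n^2q_n^2$ for these displacements, then $\varrho=\sum_n\mathcal E_n/(8\pi Tv^2)$. We compare it with the background curvature through
$$\epsilon(r)=\frac{G\varrho}{|W|}=\frac{G\sum_n\mathcal E_n}{8\pi\sqrt{48}\;TM(2M-r)},\tag{14}$$
where the sum runs over all modes. A fixed background is reasonable only while $\epsilon\ll1$.

To measure information, fix a band $\mathcal B$ of sectors, given by $k_1\le Mk\le k_2$ and $\ell\le\ell_1$, with $0<k_1<k_2$. Starting from the Unruh state, let $I(r)$ be the mutual information, in the ensemble state, between the interior and the outgoing modes of the band.

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ will hide constants that depend only on $k_1$, $k_2$ and $\ell_1$. We take $T/M\ge1$ large enough that the band contains $\asymp T/M$ sectors. Initially, then, $I=2\sum_{\mathcal B}s(N)\asymp T/M$.

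### 5.2 The price of erasure

**Theorem 3.**

*(a) For every choice of $\lambda$ and $a$, and every $r\le M$,*
$$I(r)\gtrsim\frac{T/M}{1+\epsilon(r)M^2/G}.\tag{15}$$

*(b) Let the law (11) be switched on at $r_0\le M$, and put $x_0=\ln(2M/r_0-1)$. For $r\le r_0/2$,*
$$I(r)\lesssim\frac{T/M}{1+g/(1+x_0)^2},\qquad\sum_{\mathcal B}\mu\lesssim\frac{T}{Mg^2},\qquad\epsilon(r)\lesssim g\,G\,|W| .\tag{16}$$
*In particular, taking $r_0=M$ and $r=M/2$ attains (15), up to a constant, for any prescribed $\epsilon>0$.*

*Proof.* (a) Let $\bar\kappa$ be the average of $\kappa_n$ over the band. We bound both $\epsilon$ and $I$ from below in terms of $\bar\kappa$.

By (2) and (3), $u_n'$ converges as $x\to\infty$, uniformly on the band. It is nonzero at finite $x$ because of the Wronskian, and nonzero in the limit by (4). Compactness gives $|u_n'|\gtrsim1$ for all $x$. Since $p_n=2\sqrt M\,u_n'^\top R_n$, we obtain
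$$\mathcal E_n\ge4M\kappa_n|u_n'|^2\gtrsim M\kappa_n .$$
Inserting this in (14),
$$\epsilon M^2/G\gtrsim\bar\kappa .\tag{17}$$

Next fix a sector, and let $C_1$ and $C_2$ be the initial cross covariances of its two interior oscillators with $b$. The full covariance $\sigma$ of a pure Gaussian state satisfies $\sigma J\sigma=J/4$. The exterior block of this identity reads
$$(N+\tfrac12)^2+\det C_1+\det C_2=\tfrac14 .$$
A translation by a quarter of the period $2\pi/k$ shows that $\det C_1=\det C_2$, so each equals $-N(N+1)/2$. By continuity, the smallest singular value of $C_1$ is $\gtrsim1$ on the band.

Let $e$ be a unit eigenvector of $Q_n$ with eigenvalue $\kappa_n$, and consider the quadrature $X=(Je)^\top R_n$ of the first oscillator. Its ensemble variance is $\lesssim1+\kappa_n$. Random displacements do not change cross covariances. There is therefore a quadrature $Y$ of $b$, with variance $N+\frac12$, such that $\operatorname{Cov}(X,Y)\gtrsim1$.

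The commuting observables $X$ and $Y$ are jointly Gaussian, and their correlation coefficient $\zeta$ obeys $\zeta^2\gtrsim1/(1+\kappa_n)$. Their mutual information is $-\frac12\ln(1-\zeta^2)\ge\zeta^2/2$, which is a lower bound on that of the sector. Summing over sectors and using Jensen's inequality, we get $I\gtrsim(T/M)/(1+\bar\kappa)$. Together with (17), this is (15).

(b) For the law (11) we have $a\le r$, so $a^2K_n^2\lesssim1$ on the band. Also $\lambda v^2=\sqrt{48}\,gM(2M-r)$. Hence $h_nh_n^\top\gtrsim g\,u_nu_n^\top$ for $x\ge x_0$.

The condition $r\le r_0/2$ implies $x\ge x_0+\ln2$. On $[x_0,x_0+\ln2]$, any solution $y$ of (2) satisfies $|y''|\lesssim|y|$. The Sobolev inequality on this interval then gives
$$y(x_0)^2+y'(x_0)^2\lesssim\int_{x_0}^{x_0+\ln2}y^2\,dx .$$
It follows that
$$Q_n\gtrsim g\,\big(u_nu_n^\top+u_n'u_n'^\top\big)(x_0).$$
The matrix in parentheses has determinant $1/4$, the square of the Wronskian. By (3), its trace is $\lesssim(1+x_0)^2$. Therefore
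$$\det Q_n\gtrsim g^2,\qquad\kappa_n\gtrsim\frac g{(1+x_0)^2}.$$

The second bound in (16) now follows from (13). For the first, mutual information is at most the relative entropy to any product state, and $\langle R_n^\top R_n\rangle\lesssim1$ on the band. Lemma 1 thus gives the bound when $g/(1+x_0)^2$ exceeds a suitable constant. Otherwise it holds because $I$ cannot exceed its initial value.

It remains to bound the energy. The free evolution does not increase $p_n^2+4M^2U_nq_n^2$, since $U_n'\le0$. The noise acts only on $p_n$, adding variance $\lambda e^{-a^2K_n^2}r^2|dr|$. Thus
$$\mathcal E_n\le\int_r^{r_0}\lambda\,e^{-a^2K_n^2}\,r^2dr .$$
Comparing the Gaussian sums with integrals, and using $a\le r\le T$ and $f\ge1$,
$$\sum_ne^{-a^2K_n^2}\lesssim\Big(1+\frac{T\sqrt f}a\Big)\Big(1+\frac{r^2}{a^2}\Big)\lesssim\frac{Tv}{a^3}.$$
Since $v\le\sqrt{2M}\,r^{3/2}$,
$$\sum_n\mathcal E_n\lesssim gT\int_r^{r_0}|W|^{5/2}\,v\,r^2dr\lesssim\frac{gTM^3}{r^3}.$$
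Equation (14) gives $\epsilon\lesssim gG|W|$.

Finally, for $r_0=M$ and $r=M/2$ we have $x_0=0$ and $\epsilon M^2/G\lesssim g$, so (16) matches (15). As $\epsilon$ is proportional to $g$, it can take any positive value. ∎

Write $t_{\rm ev}=M^3/G$ for the scale of the evaporation time. For $\epsilon\ge G/M^2$, Theorem 3 says that the best possible reduction of the information in the band is
$$I\asymp\frac T{t_{\rm ev}}\,\frac{M^2}G\quad\longrightarrow\quad I\asymp\frac T{t_{\rm ev}}\,\frac1\epsilon .$$
The factor $M^2/G$, of the order of the Bekenstein–Hawking entropy, is replaced by $1/\epsilon$, however massive the hole. Exact erasure, on the other hand, forces $\epsilon\to\infty$, by (9) and (17).

Reaching this optimum as above requires $g$ and the threshold to be adapted to $M$. A law independent of $M$ is obtained by fixing $g$ and switching (11) on at a fixed curvature $|W|=W_0$. For $M^2W_0\gg1$, (16) shows that by $|W|=8W_0$ the surviving fraction of the information is $\lesssim\ln^2(M^2W_0)/g$, while $\epsilon\lesssim gGW_0$. Both are small when
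$$\ln^2(M^2W_0)\ll g\ll\frac1{GW_0}.$$
Nearly all of this information can thus be destroyed well before the Planck regime.

## 6 Summary

We have turned the black hole proposal of Okon and Sudarsky into a solvable four-dimensional problem. Two families of integrals decide whether information is erased and whether the collapse is completed. A power-law rate with a fixed smearing length achieves neither, while the scale-free law (11) achieves both. A completed collapse leaves the radiation in a random coherent state and generates in it exactly the Hawking entropy. At finite curvature, the information surviving in a band of modes obeys the sharp bound (15).

These results have definite limits. The background is a fixed Schwarzschild geometry with discretized frequencies, and it represents an evaporating hole only for $T\ll t_{\rm ev}$. We have measured the source of back-reaction without solving Einstein's equations, and we have not treated the collapsing star or the quantum gravity region. The dynamics uses the slices of constant curvature, so it is not a fully relativistic collapse theory of the kind discussed in [5,22,23].

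Finally, the thresholds and the bound (15) are proved for a collapse operator linear in the field. Whether mass-density or dissipative operators can erase information at a lower price remains open.

## References

1. E. Okon, D. Sudarsky, Benefits of objective collapse models for cosmology and quantum gravity, Found. Phys. **44**, 114 (2014).
2. P. Pearle, Phys. Rev. A **39**, 2277 (1989); G. C. Ghirardi, P. Pearle, A. Rimini, Phys. Rev. A **42**, 78 (1990).
3. S. W. Hawking, Particle creation by black holes, Commun. Math. Phys. **43**, 199 (1975).
4. S. K. Modak, L. Ortíz, I. Peña, D. Sudarsky, Non-paradoxical loss of information in black hole evaporation in a quantum collapse model, Phys. Rev. D **91**, 124009 (2015); Black holes: information loss but no paradox, arXiv:1406.4898.
5. D. Bedingham, S. K. Modak, D. Sudarsky, Relativistic collapse dynamics and black hole information loss, Phys. Rev. D **94**, 045009 (2016).
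6. S. K. Modak, D. Sudarsky, Collapse of the wavefunction, the information paradox and backreaction, arXiv:1711.01509.
7. P. Cañate, P. Pearle, D. Sudarsky, Phys. Rev. D **87**, 104024 (2013).
8. P. Hartman, *Ordinary Differential Equations*, ch. XI, §9 (Wiley, 1964).
9. F. Fagnola, C. M. Mora, Stochastic Schrödinger equations and applications to Ehrenfest-type theorems, ALEA **10**, 191 (2013).
10. M. G. Genoni, L. Lami, A. Serafini, Conditional and unconditional Gaussian quantum dynamics, Contemp. Phys. **57**, 331 (2016).
11. A. Perez, D. Sudarsky, A dialog on the fate of information in black hole evaporation, arXiv:2205.08469.
12. J. Oppenheim, B. Reznik, Fundamental destruction of information and conservation laws, arXiv:0902.2361.
13. A. S. Holevo, Entanglement-breaking channels in infinite dimensions, Probl. Inf. Transm. **44**, 171 (2008).
14. A. C. Doherty, S. M. Tan, A. S. Parkins, D. F. Walls, State determination in continuous measurement, Phys. Rev. A **60**, 2380 (1999).
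15. R. Sabbagh, O. Movilla Miangolarra, A. N. Jordan, T. T. Georgiou, Measurement-angle control of a continuously monitored quantum oscillator: purification limits and optimal protocols, arXiv:2611.00410.
16. C. Remling, *Spectral Theory of Canonical Systems* (De Gruyter, 2018).
17. W. G. Unruh, Notes on black-hole evaporation, Phys. Rev. D **14**, 870 (1976).
18. D. N. Page, Phys. Rev. D **13**, 198 (1976); Phys. Rev. Lett. **50**, 1013 (1983).
19. F. Grosshans, N. J. Cerf, J. Wenger, R. Tualle-Brouri, P. Grangier, Quantum Inf. Comput. **3**, 535 (2003).
20. T. Banks, L. Susskind, M. E. Peskin, Nucl. Phys. B **244**, 125 (1984).
21. W. G. Unruh, R. M. Wald, Phys. Rev. D **52**, 2176 (1995).
22. B. A. Juárez-Aubry, B. S. Kay, D. Sudarsky, Generally covariant dynamical reduction models and the Hadamard condition, Phys. Rev. D **97**, 025010 (2018).
23. R. Muciño, E. Okon, D. Sudarsky, M. Wiedemann, Demystifying relativistic quantum collapse, arXiv:2608.26474.
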